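\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ud}{\mathrm{d}}

\title{\Large\bf A short solution of an optimal stopping problem for fragmentation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kyprianou and Pardo on the optimal stopping of a homogeneous fragmentation. Below the optimal threshold it uses one martingale and a tangent line. Above the threshold it uses only that the reward is affine in the initial state, with slope at most one. No stochastic calculus is needed, and the standing assumptions of the original theorem can be dropped. We also restore a factor missing from the printed formula for the optimal stopping line.
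\end{abstract}

\section{Homogeneous fragmentation processes}

A fragmentation process describes a unit mass that breaks at random into pieces, each of which goes on breaking independently of the others. Kyprianou and Pardo \cite{KP} posed a problem in which each piece may be frozen and exchanged for a reward depending on its history. They reduced it to a stopping problem for a generalised Ornstein--Uhlenbeck process. They solved the latter using the Lamperti representation, a moment criterion for exponential functionals, and a verification argument for an integro-differential generator. Our aim is to prove their theorem without these tools. Statement numbers quoted from \cite{KP} refer to the arXiv version.

We begin with the standard facts that we shall use. Let $\Pi=\{\Pi(t):t\ge0\}$ be a homogeneous fragmentation with values in the partitions of $\N$, started from a single block and without erosion. Its dislocation measure $\nu\neq0$ is carried by the non-increasing sequences $\mathbf s\ne(1,0,\ldots)$ of non-negative numbers with sum one, and $\int(1-s_1)\,\nu(\ud\mathbf s)<\infty$. Write $B_i(t)$ for the block of $\Pi(t)$ containing $i$, and $\G_i=\{\G_i(t):t\ge 0\}$ for the filtration generated by $B_i$. Filtrations are augmented in the usual way unless stated otherwise. The following can be found in Chapter 3 of Bertoin \cite{Ber}.

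\begin{itemize}
\item[(F1)] The law of the process $\Pi$ is invariant under finite permutations of $\N$. The partitions become finer with time, and their restriction to any finite set is a right-continuous step function of time.

\item[(F2)] Almost surely, for all $i$ and $t$, the block $B=B_i(t)$ has an asymptotic frequency $|B|=\lim_{N\to\infty}N^{-1}\#(B\cap\{1,\ldots,N\})$.

\item[(F3)] The process $\xi_t=-\log|B_1(t)|$ is a subordinator without drift or killing, and its increments after time $t$ are independent of $\G_1(t)$. For $u\ge0$,
\[
\E[e^{-u\xi_t}]=e^{-t\Phi(u)},\qquad
\Phi(u)=\int\Big(1-\sum_{n\ge1}s_n^{1+u}\Big)\nu(\ud\mathbf s).
\]
\end{itemize}
In particular $\Phi$ is concave, positive on $(0,\infty)$, and $\Phi(u)/u\to0$ as $u\to\infty$.

\section{Stopping lines}

Stopping lines for fragmentations are due to Bertoin \cite{Ber}. We put $B_i(\infty)=\{i\}$.

\begin{definition}
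A \emph{stopping line} is a family $\ell=(\ell(i):i\in\N)$ in which $\ell(i)$ is a $[0,\infty]$-valued $\G_i$-stopping time, and $\ell(j)=\ell(i)$ whenever $j\in B_i(\ell(i))$.
\end{definition}

The frozen blocks $C_i=B_i(\ell(i))$ form a partition $\Pi(\ell)$ of $\N$. Let $(W_i:i\in\N)$ be non-negative random variables that are constant on each block $C$ of $\Pi(\ell)$, and write $W_C$ for the common value. Part (ii) of the next lemma is the familiar many-to-one principle (cf.\ \cite{BHK,KP}). Part (i) replaces it for lines that depend on the labels; see Remark \ref{r:labels}.

\begin{lemma}\label{l:many}
Let $S=\sum_{C\in\Pi(\ell)}|C|\,W_C$.
\begin{itemize}
\item[(i)] We always have $\E[S]\le\sup_i\E[W_i]$.
\item[(ii)] Suppose that the $W_i$ are bounded by a constant, that the joint law of $\Pi(\ell)$ and $(W_i)$ is invariant under finite permutations of $\N$, and that $W_1=0$ when $C_1=\{1\}$. Then $\E[S]=\E[W_1]$.
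\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply Fatou's lemma, first to the sum over $C$ and then to the expectation, in the identity
\[
\sum_{C\in\Pi(\ell)}\frac{\#(C\cap\{1,\ldots,N\})}{N}\,W_C=\frac1N\sum_{i\le N}W_i .
\]

(ii) For $i>k$, relabelling $(i,1,\ldots,i-1)$ as $(1,2,\ldots,i)$ gives
\[
\E[W_i;\,\min C_i=k]=\E[W_1;\,\min(C_1\setminus\{1\})=k+1].
\]
Average over $k<i\le N$ and let $N\to\infty$. By bounded convergence the left side becomes $\E[\,|C_k|W_k;\,\min C_k=k]$. Summing over $k\ge1$ gives $\E[S]=\E[W_1;\,C_1\ne\{1\}]=\E[W_1]$.
\end{proof}

\section{The optimal stopping problem}

Fix $\gamma,\theta>0$ and $q\ge0$. For $c>0$, the problem of \cite{KP} is to find $V(c)=\sup_\ell J_c(\ell)$, where
\[
J_c(\ell)=\E\Bigg[\sum_{\substack{i:\ i=\min C_i\\ \ell(i)<\infty}}
\bigg(c+\int_0^{\ell(i)}e^{-\gamma\theta s}|B_i(s)|^{-\gamma}\,\ud s\bigg)|C_i|^{1+\gamma}e^{-q\ell(i)}\Bigg],
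\]
together with a stopping line that attains the supremum. Put
\[
\lambda=q+\theta\gamma,\qquad Y_t=\xi_t-\theta t,\qquad I_t=\int_0^te^{\gamma Y_s}\,\ud s,\qquad
Z^c_t=e^{-\gamma Y_t}(c+I_t).
\]
The generalised Ornstein--Uhlenbeck process $Z^c$ starts from $c$, is right-continuous, and has no upward jumps. Its discounted value is
\begin{equation}\label{e:R}
R^c_t=e^{-\lambda t}Z^c_t=e^{-qt-\gamma\xi_t}(c+I_t),\qquad R^c_\infty=0.
\end{equation}
Let $Z^{c,i}$ and $R^{c,i}$ be the same processes built from $B_i$ instead of $B_1$. Then, by inspection,
\begin{equation}\label{e:J}
J_c(\ell)=\E\Big[\sum_{C\in\Pi(\ell)}|C|\,W_C\Big]\qquad\text{with}\quad W_i=R^{c,i}_{\ell(i)} .
\end{equation}
The corresponding problem for a single fragment is
\[
v(c)=\sup_\tau\E[R^c_\tau],
\]
where $\tau$ runs over the stopping times of $Y$.

This is a version of the integral option of Kramkov and Mordecki \cite{KM}, which Gapeev \cite{Ga} studied in a model with jumps. Bounding the reward by a multiple of a positive martingale is the method of Beibel and Lerche \cite{BL}. It was adapted to one-sided jumps by Baurdoux \cite{Ba07} and by Ciss\'e, Patie and Tanr\'e \cite[Theorem 4.2]{CPT}. That bound is sharp for starting points at or below the threshold. For the others we compare two starting points under the same stopping time, a device used by Christensen, Irle and Novikov \cite{CIN} and Baurdoux \cite{Ba13} to show that stopping regions are half-lines. The martingale and the tangent line below already appear in Section 5 of \cite{KP}. Our observation is that, combined with this comparison, they give the whole solution.

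\section{Solution of the problem}

The function $\psi(u)=\log\E[e^{-uY_1}]=\theta u-\Phi(u)$ is convex, vanishes at $0$, tends to infinity, and satisfies $\psi(\gamma)<\lambda$. Hence $\psi(u)=\lambda$ has a unique positive root $\kappa$, and
\[
p:=\kappa/\gamma>1 .
\]
Let $\P^\kappa$ be the Esscher transform of the law of $Y$ (see \cite[Chapters 3 and 8]{Kyp}). This is the probability on path space whose density on the unaugmented $\sigma(Y_s:s\le t)$ is $e^{-\kappa Y_t-\lambda t}$. Under it, $Y$ is again a L\'evy process. Define
\[
h(x)=\E^\kappa[(x+I_\infty)^p],\qquad x\ge0 .
\]

\begin{lemma}\label{l:mart}
The function $h$ is finite. For each $c>0$, the process $M_t=e^{-\lambda t}h(Z^c_t)$ is a right-continuous $\G_1$-martingale under $\P$.
\end{lemma}

\begin{proof}
Since $\E^\kappa[e^{\kappa Y_t}]=e^{-\lambda t}$, Minkowski's inequality in $L^p(\P^\kappa)$ gives
\[
\|I_\infty\|_p\le\int_0^\infty\|e^{\gamma Y_t}\|_p\,\ud t=\int_0^\infty e^{-\lambda t/p}\,\ud t<\infty .
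\]
So $h$ is finite and, by dominated convergence, continuous. Splitting the integral at time $t$ gives $c+I_\infty=e^{\gamma Y_t}(Z^c_t+I')$, where under $\P^\kappa$ the variable $I'$ is a copy of $I_\infty$ independent of $(Y_s:s\le t)$. Therefore
\begin{equation}\label{e:mean}
h(c)=\E^\kappa[e^{\kappa Y_t}h(Z^c_t)]=\E[e^{-\lambda t}h(Z^c_t)].
\end{equation}
Finally $Z^c_{s+t}=\widetilde Z^{\,x}_t$ with $x=Z^c_s$, where $\widetilde Z$ is built from the increments $Y_{s+\cdot}-Y_s$. Under $\P$ these are independent of $\G_1(s)$, so \eqref{e:mean} yields $\E[M_{s+t}\mid\G_1(s)]=M_s$.
\end{proof}

The next lemma identifies the threshold. Its equation is the one used in \cite{KP}.

\begin{lemma}\label{l:tangent}
The equation
\begin{equation}\label{e:b}
\frac{\E^\kappa[(b+I_\infty)^p]}{b\,\E^\kappa[(b+I_\infty)^{p-1}]}=p
\end{equation}
has a unique solution $b^*>0$. With $K=b^*/h(b^*)$,
\begin{equation}\label{e:tangent}
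x\le Kh(x)\quad\text{for all }x>0,\quad\text{with equality only at }x=b^*.
\end{equation}
\end{lemma}

\begin{proof}
The function $h$ is strictly convex, and $h'(x)=p\,\E^\kappa[(x+I_\infty)^{p-1}]$ by dominated convergence. Thus \eqref{e:b} reads $h(b)=bh'(b)$. Since $h(0)>0$ and $h(x)\ge x^p$, the ratio $h(x)/x$ tends to infinity at both ends of $(0,\infty)$. It therefore has a minimiser, which solves \eqref{e:b}. At any solution $b$, the tangent to $h$ is the line $x\mapsto xh(b)/b$. By strict convexity, $b$ is then the only minimiser of $h(x)/x$.
\end{proof}

Now set
\[
\tau^*=\inf\{t>0:Z^c_t>b^*\},\qquad
V^*(c)=\begin{cases}b^*h(c)/h(b^*),&c\le b^*,\\ c,&c>b^*.\end{cases}
\]

\begin{theorem}\label{main}
For all $\gamma,\theta,c>0$ and $q\ge0$,
\[
V(c)=v(c)=\E[R^c_{\tau^*}]=V^*(c).
\]
An optimal stopping line is $\ell^*(i)=\inf\{t>0:Z^{c,i}_t>b^*\}$, that is,
\begin{equation}\label{e:line}
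\ell^*(i)=\inf\bigg\{t>0:\ e^{\gamma\theta t}|B_i(t)|^\gamma\bigg(c+\int_0^te^{-\gamma\theta s}|B_i(s)|^{-\gamma}\,\ud s\bigg)>b^*\bigg\}.
\end{equation}
\end{theorem}

This is Theorem 1 of \cite{KP}, without its hypotheses $q>0$ and $\Phi'(0+)<\theta$. The formula for $\ell^*$ printed there omits the factor $e^{\gamma\theta t}$. The proof in \cite{KP} identifies $\ell^*(1)$ with $\tau^*$, so \eqref{e:line} is what is meant. Remark \ref{r:factor} shows that the factor is necessary.

\section{Proof of Theorem \ref{main}}

\noindent{\bf Upper bound.} Let $\tau$ be any $\G_1$-stopping time. Optional stopping gives $\E[M_\tau;\tau\le t]\le\E[M_{\tau\wedge t}]=h(c)$. Letting $t\to\infty$ and using \eqref{e:tangent}, we get for every $c>0$
\begin{equation}\label{e:upper}
\E[R^c_\tau]\le K\,\E[M_\tau;\tau<\infty]\le Kh(c).
\end{equation}
For $c\le b^*$ the right side is $V^*(c)$. For $c>b^*$, \eqref{e:R} shows that
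\[
R^c_t=R^{b^*}_t+(c-b^*)e^{-qt-\gamma\xi_t}\le R^{b^*}_t+c-b^*,
\]
so \eqref{e:upper}, applied at the starting point $b^*$, gives $\E[R^c_\tau]\le b^*+(c-b^*)=c$. In both cases
\begin{equation}\label{e:bound}
\E[R^c_\tau]\le V^*(c).
\end{equation}

\medskip
\noindent{\bf The bound is attained.} If $c>b^*$, then $\tau^*=0$ and $R^c_{\tau^*}=c$. Suppose that $c\le b^*$. Then $Z^c\le b^*$ before $\tau^*$. Since $Z^c$ is right-continuous with no upward jumps, $Z^c_{\tau^*}=b^*$ on $\{\tau^*<\infty\}$. Hence
\[
h(c)=\E[M_{\tau^*\wedge t}]=h(b^*)\,\E[e^{-\lambda\tau^*};\tau^*\le t]+\E[M_t;\tau^*>t].
\]
As $h$ is increasing, the last term is at most $e^{-\lambda t}h(b^*)$. Letting $t\to\infty$ gives
\[
\E[R^c_{\tau^*}]=b^*\,\E[e^{-\lambda\tau^*}]=b^*h(c)/h(b^*)=V^*(c).
\]
With \eqref{e:bound}, this proves that $v(c)=\E[R^c_{\tau^*}]=V^*(c)$ for all $c>0$.

\medskip
\noindent{\bf Stopping lines.} By (F1), the bound \eqref{e:bound} holds with any label $i$ in place of $1$. So \eqref{e:J} and Lemma \ref{l:many}(i) give $J_c(\ell)\le V^*(c)$ for every stopping line $\ell$.

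Each $\ell^*(i)$ is a $\G_i$-stopping time. If it is finite and $j\in B_i(\ell^*(i))$, then by (F1) the labels $i$ and $j$ share a block until some time strictly after $\ell^*(i)$. Up to that time $Z^{c,i}=Z^{c,j}$, so $\ell^*(j)=\ell^*(i)$. Thus $\ell^*$ is a stopping line.

For this line, $W_i\le\max(c,b^*)$. Both $\ell^*(i)$ and $W_i$ are functions of the path $|B_i(\cdot)|$ that do not depend on $i$, so (F1) gives the invariance required in Lemma \ref{l:many}(ii). If $C_1=\{1\}$, then $\ell^*(1)=\infty$ by (F3), and so $W_1=0$. The lemma now gives $J_c(\ell^*)=\E[R^c_{\tau^*}]=V^*(c)$, which completes the proof. \qed

\bigskip
We close with three remarks, none of which is used above.

\begin{remark}
The convention $R^c_\infty=0$ agrees with the almost sure limit of $R^c_t$. Indeed, $h(x)\ge x^p$ gives $(R^c_t)^p\le e^{-(p-1)\lambda t}M_t$, and the positive martingale $M$ converges almost surely. If $\Phi'(0+)<\theta$, as in \cite{KP}, then $Z^c_t\ge ce^{-\gamma Y_t}\to\infty$, so $\tau^*$ is almost surely finite.
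\end{remark}

\begin{remark}\label{r:factor}
Without the factor $e^{\gamma\theta t}$, formula \eqref{e:line} defines the line
\[
\sigma(i)=\inf\{t>0:Z^{c,i}_t>e^{\gamma\theta t}b^*\},
\]
which is not optimal for any $c<b^*$. For such $c$ we have $\sigma(1)>0$, so $Z^c_{\sigma(1)}>b^*$ whenever $\sigma(1)<\infty$. Either $\sigma(1)=\infty$ almost surely and the reward is zero, or the first inequality in \eqref{e:upper} is strict by \eqref{e:tangent}. In both cases Lemma \ref{l:many}(i) gives $J_c(\sigma)\le\E[R^c_{\sigma(1)}]<V^*(c)$.
\end{remark}

\begin{remark}\label{r:labels}
The identity $J_c(\ell)=\E[R^c_{\ell(1)}]$, used in \cite{KP}, can fail for lines that depend on the labels. For $\ell(i)=\inf\{t\ge0:1\notin B_i(t)\}$, the right side vanishes because $\ell(1)=\infty$. The left side is positive, because the block containing $2$ is frozen at a finite time with positive mass. Lemma \ref{l:many}(i) shows that such lines cannot improve on $\ell^*$.
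\end{remark}

\end{document}
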